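# Sharp uniqueness thresholds for decompositions into multilinear rank-(1, L_r, L_r) terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the uniqueness and computation theorems of Domanov and De Lathauwer. We replace their bound for a full-column-rank third factor by the true threshold, with a complete classification for terms of equal size. We extend their second generic bound to unequal sizes. Without any full-column-rank assumption, we prove generic uniqueness up to an asymptotically optimal number of terms, and we give an eigenvalue algorithm that handles up to almost twice as many terms as theirs in square formats.

## 1. Results

Let $A,B,C$ be complex vector spaces of dimensions $I,J,K$. Assume $I,R\ge2$ and fix *sizes* $1\le L_1\le\dots\le L_R\le\min(J,K)$. A *decomposition* of $T\in A\otimes B\otimes C$ is an expression
$$T=\sum_{r=1}^R x_r,\qquad x_r=a_r\otimes E_r,\qquad \operatorname{rank}E_r\le L_r .$$
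Zero terms are allowed. The decomposition is *unique* if every decomposition of $T$ is a permutation of it. "Generic" means outside a proper algebraic subset, and a generic $T$ means a sum of generic terms. Generic uniqueness over $\mathbb C$ implies uniqueness for almost all real factor matrices. Put
$$N=\sum L_r,\qquad d_r=I-1+L_r(J+K-L_r),\qquad S=\sum d_r .$$
The $r$th term has $d_r$ parameters, so $S\le IJK$ is necessary for generic uniqueness.

### Previous results

To my knowledge, the following are the best known bounds for sizes greater than one. Domanov and De Lathauwer [DD, Theorems 2.17 and 2.16] proved generic uniqueness under either of the conditions
$$K\ge N,\qquad J\ge L_{R-1}+L_R,\qquad N\le (I-1)(J-1); \tag{1}$$
$$I\ge R,\qquad L_1=L_R=L,\qquad R\le (J-L)(K-L). \tag{2}$$
They left open the gap between (1) and the parameter count. For equal sizes, with $d=d_r$, the later general theorems of Blomenhofer–Casarotti [BC] and Massarenti–Mella [MM] yield generic uniqueness when
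$$S+(d+1)d\le IJK. \tag{3}$$

The deterministic Theorem 2.5 of [DD] computes decompositions by eigenvalue decomposition (EVD). For generic terms it requires $\max(J,K)>N-L_1$. The other algebraic methods in [DD, Table 1] and [JLV] require $I\ge R$ or $\max(J,K)\ge N$. Stronger algorithms are known for rank-one terms [KMW, Si].

### New results

**Theorem 1.** Let $K\ge N$, and put
$$m=J-L_R,\qquad \Delta=L_1\big((I-1)J-N+L_1\big)-(I-1).$$

**(a)** A generic $T$ has finitely many decompositions if and only if $m\ge1$ and $\Delta\ge0$.

**(b)** Let $m\ge1$ and $\Delta>0$. The decomposition is generically unique if $m\ge\min(L_1,I/L_1)$, or if $L_1=L_R$, or if $N\le(I-1)(J-1)$.

**(c)** Let $L_1=L_R=L<J$ and $\Delta=0$. The decomposition is generically unique if and only if either $L=1$ and $\min(I,J)=2$, or $(I,J,L,R)=(5,3,2,6)$.

The hypothesis $J\ge L_{R-1}+L_R$ implies $m\ge L_1$. So the last inequality in (1) improves to $\Delta>0$, that is,
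$$N\le (I-1)J+L_1-\lceil I/L_1\rceil .$$
This is optimal apart from the boundary $\Delta=0$. For equal sizes, Theorem 1 decides every case with $K\ge N$. For example, when $I=20$, $J=10$, $L=6$, the explicit bounds in [DD] give $R\le20$, and the exact answer is $R\le32$.

**Theorem 2.** Let $I\ge R$. A generic $T$ has finitely many decompositions if and only if $R\le(J-L_R)(K-L_R)+1$. The decomposition is generically unique if $R\le(J-L_R)(K-L_R)$.

This removes the equal-size hypothesis from (2).

**Theorem 3.** For arbitrary dimensions and sizes, the decomposition is generically unique if
$$S+\big(3I+\min(J,K)\big)\,d_R\le IJK .$$

Thus $S\le(1-o(1))IJK$ suffices whenever $L_R=o(\min(I,J,K))$ and $I=o(JK)$. For $n\times n\times n$ tensors this is asymptotically optimal for $L_R=o(n)$, whereas (3) needs equal sizes $L=o(\sqrt n)$. For $n=1000$ and $L=20$, condition (2) gives $R\le1000$ and (3) is vacuous. Theorem 3 gives $R\le20631$, and $R\le24631$ is necessary.

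Write $B_r\subset B$ and $C_r\subset C$ for the column and row spaces of $E_r$.

**Theorem 4.** Let $\operatorname{rank}E_r=L_r$. Let $j,k\ge2$ and $h=j+k-2$, and let $\pi:A\to\mathbb C^h$ be linear. Suppose that the $\pi a_r$ are pairwise linearly independent and that both sums
$$\sum_r(\Lambda^{j-1}\mathbb C^h\wedge\pi a_r)\otimes B_r,\qquad \sum_r(\Lambda^{k-1}\mathbb C^h\wedge\pi a_r)\otimes C_r$$
are direct. Then the decomposition is unique. It can be computed from $T,\pi,j$ by linear algebra and one $N\times N$ EVD, without knowing $R$ or the sizes.

These hypotheses hold generically if $h\le I$ and the terms can be divided into $h$ groups so that any $j$ groups have total size at most $J$ and any $k$ groups have total size at most $K$.

For equal sizes, $J=K$ and $I\ge2j-2$, this allows $R=(2j-2)\lfloor J/(jL)\rfloor$. So $N$ can approach $2J$, whereas the algorithm of [DD] needs $N<J+L$. For $10\times60\times60$ tensors with $L=5$, the range grows from 12 to 20 terms. All matrices used have polynomial size when $\min(j,k)$ is fixed.

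**What is not proved.** For unequal sizes, Theorem 1 gives only finiteness when $\Delta=0$, or when $\Delta>0$ but none of the alternatives in (b) holds. The same applies to the boundary case of Theorem 2. Theorems 1–3 give no algorithm. Theorem 4 covers a new range but does not contain every case of [DD, Theorem 2.5].

## 2. Preliminaries

Put $W_r=a_r\otimes B_r$ and $W=\sum W_r$. Primes refer to a second decomposition. The tangent space to the variety of terms at a generic $x_r$ is
$$\mathcal T_r=A\otimes E_r+a_r\otimes F_r,\qquad F_r=B_r\otimes C+B\otimes C_r .$$
It has dimension $d_r$. Call the problem *nondefective* if $\mathcal T=\sum\mathcal T_r$ is generically a direct sum.

In the defective case, the constant rank theorem gives infinitely many decompositions of a generic $T$. In the nondefective case, the sum map is generically finite onto its image, and every proper closed set of tuples has an image of smaller dimension. Hence a generic $T$ has finitely many decompositions, each of them is itself generic, and all have the same $\mathcal T$, namely the tangent space to the image at $T$. Comparing decompositions through this common tangent space is a standard idea; see [CO].

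**Lemma 5.** For generic $v_r\in\mathbb C^n$ and generic subspaces $B_r\subset B$ of given dimensions, $\sum v_r\otimes B_r$ has dimension $\min(nJ,\sum\dim B_r)$.

*Proof.* Fix a basis of $B$. Specialize the $B_r$ to the spans of consecutive stretches of the sequence $b_1,\dots,b_J,b_1,b_2,\dots$. The numbers of times the basis vectors are used differ by at most one. Since the $v_r$ are generic, the claim follows. ∎

The next lemma refines a dimension count of [St] and [DD].

**Lemma 6.** Let $L_R<J$ and $N\le(I-1)(J-1)$, and let the terms be generic. A decomposition of $T$ with $W'=W$ is a permutation of the given one.

*Proof.* By Lemma 5, $W=\bigoplus W_r$ has dimension $N$. So $W=\bigoplus W'_t$ with $\dim W'_t=L_t$.

Let $\mathbf B_r$ be a basis matrix of $B_r$. Fix $[a]\in\mathbb P(A)$ and $[g_1:\dots:g_R]\in\mathbb P^{N-1}$ with at least $I$ nonzero blocks $g_r\in\mathbb C^{L_r}$. The condition $\sum a_r\otimes\mathbf B_rg_r\in a\otimes B$ imposes $(I-1)J$ independent linear equations on the $\mathbf B_r$. The pair $([a],[g])$ has only $I+N-2<(I-1)J$ parameters. So, generically, every rank-one element of $W$ has fewer than $I$ nonzero components.

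Let $\Omega$ index the nonzero components of a generic element of $W'_t$. The $a_r$ with $r\in\Omega$ are independent, so $B'_t\subset\bigcap_{r\in\Omega}B_r$. Generic proper subspaces do not contain one another. Hence either $W'_t$ equals some $W_r$, or it lies in the sum of the $W_r$ with $L_r>L_t$.

By descending induction on size, those larger $W_r$ are already summands of the second decomposition. Directness therefore excludes the second alternative. So the summands of $W$ agree, and the terms agree because they are the components of $T$ in $\bigoplus W_r\otimes C$. ∎

Suppose that $M=\bigoplus M_s$ and $\mathcal X=\bigoplus\mathcal X_s$ with $\mathcal X_s\subset Z\otimes M_s$. For $r\ne s$, call a linear map $g:M_s\to M_r$ *admissible* if $g\mathcal X_s\subset\mathcal X_r$, where $g$ acts on the second factor. Call $0\ne\xi\in\mathcal X_s$ *isolated* if every admissible map on $M_s$ kills it.

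**Lemma 7.** Suppose also that $M=\bigoplus M'_t$ and $\mathcal X=\bigoplus\mathcal X'_t$ with $\mathcal X'_t\subset Z\otimes M'_t$. If $\mathcal X_s$ contains an isolated element $\xi$, then $M_s\cap M'_t\ne0$ for some $t$.

*Proof.* Let $P_r$ and $P'_t$ be the projectors of the two splittings of $M$. Choose $t$ with $P'_t\xi\ne0$. For $r\ne s$, the map $P_rP'_t|_{M_s}$ is admissible, so $P_rP'_t\xi=0$. Thus $P'_t\xi\in Z\otimes(M_s\cap M'_t)$. ∎

## 3. Proof of Theorem 2

Let $c_s=(J-L_s)(K-L_s)$, the codimension of $F_s$. If $R-1>c_R$, a nontrivial combination of $E_1,\dots,E_{R-1}$ lies in $F_R$. Tensoring it with $a_R$ gives a relation among the $\mathcal T_r$, so the problem is defective.

Now let $R-1\le c_R$. Matrices of rank at most $L_r$ span $B\otimes C$, so for each $s$ the $E_r$ with $r\ne s$ are independent modulo $F_s$. In particular, all the $E_r$ are independent. Every decomposition of $T$ therefore has the same span of the $a_r$, and we may assume $I=R$.

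Let $a_s^*$ be the dual basis. Then
$$\mathcal T^\perp=\bigoplus_s a_s^*\otimes Z_s,\qquad Z_s=\big(F_s+\langle E_1,\dots,E_R\rangle\big)^\perp .$$
Its dimension is $\sum(c_s-R+1)=RJK-S$, so the problem is nondefective.

Suppose that $R\le c_R$ and $r\ne s$. There are independent linear forms $f_1,f_2$ that vanish on $F_s+\langle E_t:t\ne r,s\rangle$ and do not depend on $E_r$. The ratio $f_1/f_2$ is nonconstant on the matrices of rank at most $L_r$, so its differential on the tangent space $F_r$ at a generic $E_r$ is nonzero. Thus $f_2(E_r)f_1-f_1(E_r)f_2$ lies in $Z_s$ but not in $Z_r$.

Consequently, all admissible maps between the lines $M_s=\mathbb Ca_s^*$ vanish. By Lemma 7, any second decomposition has the same dual basis up to order and scaling. Contracting $T$ with this basis shows that it has the same terms. ∎

## 4. An interpolation problem

Fix $Y\subset B$ of dimension $\ell$, with $1\le\ell<J$. Let $H=\operatorname{Hom}(Y,B)$ and let $\iota\in H$ be the inclusion. Let $\dim V=n$, and consider *blocks* $(v_r,B_r)$ with $v_r\in V$ and $B_r\subsetneq B$. The size of a block is $\dim B_r$. Put $p=nJ-\sum\dim B_r$ and
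$$\Psi:V\oplus\bigoplus_r\operatorname{Hom}(Y,B_r)\to V\otimes H,\qquad (v,(u_r))\mapsto v\otimes\iota+\sum_r v_r\otimes u_r .$$
The dimension of the target minus that of the source is $\ell p-n$. The annihilator of the image is the *interpolation space*
$$\mathcal X=\{\xi:V\to\operatorname{Hom}(B,Y)\text{ linear}\ :\ \xi(v_r)B_r=0\ \ \forall r,\quad \operatorname{tr}(\xi(v)|_Y)=0\ \ \forall v\}.$$

We need a block version of a lemma of Helton, Rosenthal and Wang [HRW].

**Lemma 8.** Let $\rho:\operatorname{End}(\mathbb C^\mu)\to Q$ be a linear surjection with $\rho(1)=0$. Let $P_1,\dots,P_{k+1}$ be the projectors of a generic splitting of $\mathbb C^\mu$ into summands of prescribed positive dimensions. Then $\rho(P_1),\dots,\rho(P_k)$ are independent or span $Q$.

*Proof.* Passing to a quotient, we may assume $\dim Q\le k$ and prove spanning. The trace pairing identifies $Q^*$ with a space $\mathcal M$ of traceless matrices. We show by induction on $k$ that $X\mapsto(\operatorname{tr}P_iX)_{i\le k}$ is injective on $\mathcal M$. Assume $\mathcal M\ne0$.

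Projectors of a fixed rank strictly between $0$ and $\mu$ span all matrices. So $\mathcal M_1=\{X\in\mathcal M:\operatorname{tr}P_1X=0\}$ has dimension at most $k-1$.

Write $1-P_1=\beta(\alpha\beta)^{-1}\alpha$, where $\alpha$ and $\beta$ are generic matrices with at least $k$ rows and columns, respectively. The diagonal entries of $\alpha X\beta$ are independently chosen generic rank-one functionals of $X$. There are at least $k$ of them, so they have no nonzero common zero in $\mathcal M$. Hence $X\mapsto(1-P_1)X(1-P_1)$ embeds $\mathcal M_1$ into the traceless endomorphisms of $\ker P_1$. Apply induction there. ∎

**Proposition 9.** If every block has size at least $\ell$ or at most $J-\ell$, then $\Psi$ has maximal rank for generic blocks.

*Proof.* Assume $n\ge1$. It suffices to find special $v_r$ that work with generic $B_r$. Call a subspace $D\subset H$ *good* if, for every $t$ and generic $\Pi:B\to\mathbb C^t$, the map $u\mapsto\Pi u$ from $D$ to $\operatorname{Hom}(Y,\mathbb C^t)$ has maximal rank.

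Take a basis $e_1,\dots,e_n$ of $V$. Start with $i=1$ and the good space $D=\mathbb C\iota$. Process the blocks in decreasing order of size. With $U=\operatorname{Hom}(Y,B_r)$, perform one of two steps.

* **Add.** If $\dim D+\dim U\le\dim H$, set $v_r=e_i$ and replace $D$ by $D+U$.
* **Carry.** Otherwise set $v_r=e_i+e_{i+1}$, replace $D$ by $(D\cap U)+\mathbb C\iota$, and increase $i$ by one.

Suppose for now that $D$ stays good. Then $D\cap U=0$ at each add, and $D+U=H$ at each carry. Put $V_i=\langle e_1,\dots,e_i\rangle$. We claim that the restriction of $\Psi$ to $V_i$ and the processed blocks is injective, and that $u\mapsto e_i\otimes u$ identifies $H/D$ with its cokernel in $V_i\otimes H$.

An add clearly preserves the claim. At a carry, $U$ embeds diagonally in $H/D\oplus H/\mathbb C\iota$, because $\iota\notin U$. Since $D+U=H$, the quotient is $H/((D\cap U)+\mathbb C\iota)$. This proves the claim.

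If the blocks run out with $i\le n$, then $\Psi$ is injective. If a carry is called for when $i=n$, set $v_r=e_n$ instead. Then $D+U=H$ makes $\Psi$ surjective.

It remains to show that $D$ stays good. Only $t<J$ needs checking. Consider an add. If $t\le\dim B_r$, then $U$ alone maps onto $\operatorname{Hom}(Y,\mathbb C^t)$. Otherwise $\Pi$ is injective on $B_r$, and we apply goodness of $D$ to the generic quotient $B\to\mathbb C^t/\Pi B_r$.

The first step is always an add. So consider $k$ consecutive carries after an add that produced a good space $D_0$. Write the subspaces of the carried blocks as kernels of generic maps $\pi_j:B\to\mathbb C^{m_j}$. The resulting space is
$$D_k=\{u\in D_0:\ \pi_ju\in\mathbb C\pi_j\iota\text{ for all }j\le k\}.$$
Goodness of $D_k$ follows if the map
$$\Phi:D_0\to\bigoplus_{j\le k}\frac{\operatorname{Hom}(Y,\mathbb C^{m_j})}{\mathbb C\pi_j\iota}\ \oplus\ \operatorname{Hom}(Y,\mathbb C^t)$$
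induced by the generic map $\Theta=(\pi_1,\dots,\pi_k,\Pi):B\to\mathbb C^\mu$ has maximal rank.

If $\Theta D_0=\operatorname{Hom}(Y,\mathbb C^\mu)$, then $\Phi$ is onto. Otherwise $\Theta$ is injective on $D_0$, and we claim that $\mu\ge\ell$. If the last added block had size at least $\ell$, then $\ell\mu\ge\dim D_0>\ell^2$. If not, the next block has size less than $\ell$, hence at most $J-\ell$, and so $m_1\ge\ell$.

Thus $\Theta\iota$ is injective. The map $\rho(X)=X\Theta\iota$ sends $\operatorname{End}(\mathbb C^\mu)$ onto $\operatorname{Hom}(Y,\mathbb C^\mu)/\Theta D_0$ and kills $1$. Let $P_j$ be the coordinate projector onto $\mathbb C^{m_j}$. Then $\Phi$ is injective if $\rho(P_1),\dots,\rho(P_k)$ are independent, and surjective if they span. Replacing $\Theta$ by $g\Theta$ replaces $P_j$ by $g^{-1}P_jg$ in this criterion. Lemma 8 completes the proof. ∎

**Lemma 10.** Suppose that $p\ge\ell\ge2$, that $\ell(p-1)\le n<\ell p$, and that all sizes are at most $J-\ell$. For generic blocks and generic $\xi\in\mathcal X$, every $\xi(v_r):B\to Y$ is surjective.

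*Proof.* Fix $r$. By openness, it suffices to find one configuration in which $\Psi$ is injective and some $\xi(v_r)$ is surjective. We use induction on $p$.

Let $p=\ell$, and put $W=\sum v_i\otimes B_i$ and $Q=(V\otimes B)/W$. By Lemma 5 the sum is direct, $\dim Q=\ell$, and every $v_i\otimes B$ maps onto $Q$. So varying the $B_i$ produces every tangent vector in $\operatorname{Hom}(W,Q)$, and $W$ is a generic subspace of codimension $\ell$.

The space $\mathcal X\subset\operatorname{Hom}(Q,Y)$ is therefore the annihilator of the image of a generic linear map $V\to\operatorname{Hom}(Y,Q)$. Since $n<\ell^2$, it contains an isomorphism, and this element has $\xi(v_r)$ surjective. Proposition 9 gives injectivity of $\Psi$.

Now let $p>\ell$. Write $V=V'\oplus V''$ with $\dim V'=\ell$. We have $n-\ell\ge\ell(p-2)\ge p-1$, so $(n-\ell)J-(p-1)\ge J-1$. List the blocks with block $r$ last, and cut the list after total size $\ell J-1$. Block $r$ lies wholly in the second part, and at most one block is divided.

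Choose generic data for the first part in $V'$ and for the second in $V''$. Treat the pieces of a divided block as separate blocks $(v',B')$ and $(v'',B'')$. The first problem has parameter $p=1$, so its map $\Psi$ is bijective by Proposition 9. The induction hypothesis applies to the second problem. If no block is divided, their direct sum is the required configuration.

Otherwise replace the two pieces by $(v'+tv'',B')$ and $(v'+v'',B'')$. At $t=0$ the map $\Psi$ is block triangular. It is injective, and its interpolation space is that of the second problem. So both required properties hold for some $t\ne0$.

The sum $Y+B'+B''$ is direct, because the divided block has size at most $J-\ell$. Choose $\varphi\in GL(B)$ equal to $1$ on $Y+B''$ and to $t^{-1}$ on $B'$. Apply $\varphi$ to $V''\otimes H$ and the identity to $V'\otimes H$. This fixes $V\otimes\iota$, replaces $B_i$ by $\varphi B_i$ in the undivided blocks of the second part, and merges the two pieces into the single block $(v'+v'',B'\oplus B'')$. Both properties are preserved. ∎

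## 5. Proof of Theorem 1

Put $n=I-1$, $\ell=L_1$ and $p_s=nJ-N+L_s$, so that $\Delta=\ell p_1-n$. Let $\Psi_s$ and $\mathcal X_s$ be defined as in Section 4, with $V=A/\mathbb Ca_s$, $Y=B_s$ and the blocks $(a_r,B_r)$ for $r\ne s$. This problem has $p=p_s$.

### Part (a)

If $m=0$, then $a_R\otimes E_1\in\mathcal T_1\cap\mathcal T_R$. If $\Delta<0$, then $\Psi_1$ has a nonzero kernel element. It lifts to a relation
$$v\otimes\iota+a_1\otimes u_1+\sum_{r\ge2}a_r\otimes u_r=0,$$
where $u_1:B_1\to B$, and the maps $u_r:B_1\to B_r$ for $r\ge2$ are not all zero. Composing with $E_1:C^*\to B_1$ gives a nontrivial relation among the $\mathcal T_r$. In both cases the problem is defective.

Now let $m\ge1$ and $\Delta\ge0$. Then every $p_s$ is positive, and Lemma 5 gives
$$W=\bigoplus W_r,\qquad W\cap(a_s\otimes B)=W_s. \tag{4}$$
Since $K\ge N$, the map $T:C^*\to A\otimes B$ has rank $N$ and image $W$. Hence every decomposition has $W'=W$ and $\sum C'_t=\sum C_r$. We may therefore assume $C=\bigoplus C_r$, so that $K=N$.

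Let $C^*=\bigoplus M_s$ be the dual splitting, and identify $M_s$ with $B_s$ through $E_s$. We have
$$\mathcal T=\bigoplus_s\big(W\otimes C_s+a_s\otimes B\otimes C_s+A\otimes E_s\big).$$
Taking annihilators gives
$$\mathcal T^\perp=\bigoplus_s\mathcal X_s,\qquad \mathcal X_s\subset A^*\otimes B^*\otimes M_s. \tag{5}$$

Restrict a kernel element of $\Psi_s$ to a generic $\ell$-dimensional subspace $Y\subset B_s$. Since $\ell p_s\ge n$, the restriction vanishes by Proposition 9. Such subspaces span $B_s$, so $\Psi_s$ is injective. Hence
$$\dim\mathcal T^\perp=\sum_s(L_sp_s-n)=IJN-S,$$
and the problem is nondefective.

### Part (b)

Lemma 6 settles the case $N\le(I-1)(J-1)$. When $\ell=1$, this inequality is equivalent to $\Delta>0$. So assume $\ell\ge2$.

It suffices to find an isolated element in each $\mathcal X_s$ of (5). Indeed, Lemma 7 then gives a nonzero element of some $M_s\cap M'_t$. Contracting $T$ with it shows that $a'_t$ is proportional to $a_s$. This matches the terms bijectively. By (4) we get $W'_t\subset W_s$, and hence $x'_t=x_s$.

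Fix $s$ and put $q=\lceil I/\ell\rceil$. Then $q\le p_s$ and $\ell(q-1)\le n<\ell q$. Choose a generic $\ell$-dimensional $Y\subset B_s$, and adjoin $p_s-q$ generic auxiliary blocks of size one. The resulting interpolation space $\mathcal X_s^\circ\subset\mathcal X_s$ has parameter $p=q$. By Proposition 9 its dimension is
$$\delta=\ell q-n\in\{1,\dots,\ell\}.$$
Let $\xi\in\mathcal X_s^\circ$, and let $g:B_s\to B_r$ be admissible. Then $g\xi$ vanishes at both $a_s$ and $a_r$, and it annihilates all blocks, including the auxiliary ones.

*Case 1: $m\ge q$.* Enlarge $B_r$ to $B$. The blocks in $(A/\mathbb Ca_s)\otimes B$ then have total size $nJ-q+J-L_r\ge nJ$, so they span by Lemma 5. Thus $g\xi=0$, and every nonzero $\xi\in\mathcal X_s^\circ$ is isolated.

*Case 2: $\ell\le m<q$.* By Lemma 10, a generic $\xi\in\mathcal X_s^\circ$ has $\xi(a_r)B=Y$ for all $r\ne s$. Then $g\xi(a_r)=0$ forces $gY=0$. So $\xi$ is isolated.

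*Case 3: all sizes equal $\ell$, and $m<q$.* If $R\le I$, Theorem 2 applies, because $(J-\ell)(K-\ell)\ge(R-1)\ell\ge R$. So assume $R>I$. Since $q\ge2$, we have $R-1>n\ge\ell$.

Use the same auxiliary blocks for every index. Admissible maps then send $\mathcal X_s^\circ$ into $\mathcal X_r^\circ$. For $u=1,2$, consider the elements of $\mathcal X_r^\circ$ that vanish at $u$ specified other vectors $a_t$. They form an interpolation space with parameters $n-u$ and $q-um$. By Proposition 9 its dimension is
$$\max\big(0,\ \delta-u(\ell m-1)\big). \tag{6}$$
For $u=1$ this is zero unless $m=1$ and $\delta=\ell$. When it is zero, $g\xi=0$ always holds and we are done.

In the remaining case, (6) equals $1$ for $u=1$ and $0$ for $u=2$. For each $t\ne s$, choose a nonzero $\xi_t\in\mathcal X_s^\circ$ vanishing at $a_t$. By the case $u=2$, it is killed by every admissible map into $B_r$ with $r\ne t$. There are $R-1>\delta$ such elements, so some $\xi_t$ is a combination of the others. That element is also killed by the admissible maps into $B_t$. It is therefore isolated.

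### Part (c)

Write $p=p_1$. Then $n=Lp$ and
$$R=1+p(L+m)-p/L .$$
By (5), $\mathcal T^\perp=0$. So $W$ is a generic subspace of $A\otimes B$ of codimension $p+m$.

Consider the pairs $([a],Y)$ with $\dim Y=L$ and $a\otimes Y\subset W$. They correspond to the points where a generic $\mathbb P^n$ of $(p+m)\times(L+m)$ matrices meets the locus of rank at most $m$. This locus has codimension $Lp=n$. By Giambelli's formula [H, Example 19.10], the number of pairs is its degree
$$\nu=\prod_{i=1}^{L}\prod_{j=1}^{p}\frac{i+j+m-1}{i+j-1}.$$
By MacMahon's formula, $\nu$ also counts the $L\times p$ plane partitions with entries in $\{0,\dots,m\}$.

The incidence variety of triples $(W,[a],Y)$ is irreducible, being a Grassmann bundle over the space of pairs. The triples in which $a\otimes Y$ belongs to some decomposition of $W$ form a constructible subset that dominates the space of all $W$. By dimension, this subset is dense. Hence, for generic $W$, each of the $\nu$ pairs occurs in some decomposition. Uniqueness is therefore equivalent to $\nu=R$.

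For $L=1$, this says $\binom{p+m}{m}=1+pm$. It holds exactly when $\min(p,m)=1$, that is, when $\min(I,J)=2$.

For $L\ge2$, integrality of $R$ gives $L\mid p$. At $m=1$,
$$\nu=\binom{L+p}{p}\ge1+Lp+\binom L2\binom p2\ge1+Lp+p-\frac pL=R .$$
The second inequality is equivalent to $L^2(p-1)\ge4$, and equality holds throughout exactly when $L=p=2$.

Increasing $m$ by one increases $R$ by $p$. It increases $\nu$ by at least $\binom{L+p}{p}-1>p$, as one sees by counting the nonzero plane partitions with entries in $\{0,m+1\}$. So $(L,p,m)=(2,2,1)$ is the only solution. This is the case $(I,J,L,R)=(5,3,2,6)$. ∎

## 6. Proof of Theorem 3

We use the stationarity argument of Ådlandsvik, Nenashev and Blomenhofer–Casarotti (see [BC]). The gain comes from tracking spaces much smaller than a whole tangent space.

**Step 1. If $S+(2I+J)d_R\le IJK$, the problem is nondefective.**

Since $NK\le S$, we have $N\le IJ$, so $W=\bigoplus W_r$. For a generic tuple of any number of terms, define
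$$\widetilde W=\{w\in A\otimes B:\ w\otimes C\subset\mathcal T\}\supset W.$$
For a distinguished term $x_s$, define
$$\theta_s=\{(v,u)\in A/\mathbb Ca_s\oplus\operatorname{Hom}(B_s,B/B_s):\ v\otimes b+a_s\otimes u(b)\in\widetilde W\ \ \forall b\in B_s\},$$
$$\beta_s=\{b\in B/B_s:\ a_s\otimes b\in\widetilde W\}.$$
These are well defined because $W_s\subset\widetilde W$.

Suppose that the problem is defective. We first show that some $\theta_s$ is nonzero. Write $E_r=\mathbf B_r\mathbf C_r^{T}$. Near a generic point, a nontrivial relation among the tangent spaces extends holomorphically:
$$\sum_r\big(\dot a_r\otimes\mathbf B_r\mathbf C_r^T+a_r\otimes\dot{\mathbf B}_r\mathbf C_r^T+a_r\otimes\mathbf B_r\dot{\mathbf C}_r^T\big)=0 .$$
Differentiate with respect to $\mathbf C_s$ in an arbitrary direction $\mathbf Z$. The derivatives of the dotted quantities contribute elements of $\mathcal T$, so
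$$(\dot a_s\otimes\mathbf B_s+a_s\otimes\dot{\mathbf B}_s)\mathbf Z^T\in\mathcal T .$$
Thus $(\dot a_s,\dot{\mathbf B}_s)$ defines an element of $\theta_s$. If all $\theta_s$ vanished, the $r$th summand of the relation would lie in $W_r\otimes C$. Directness would then make the relation trivial. So fix $s$ with $\theta_s\ne0$.

Let $G\subset GL(A)\times GL(B)\times GL(C)$ be the subgroup fixing $a_s$ and $E_s$. Let $\gamma$ denote $\theta_s$ or $\beta_s$. We use the following alternative.

> Either adjoining a generic term of a size already present increases $\dim\gamma$, or $\gamma$ is $G$-invariant.

To prove it, suppose that no size gives an increase. For $r\ne s$, adjoin a generic term of the same size as $x_r$, and then delete $x_r$. By inclusion and equality of dimensions, neither operation changes $\gamma$. Doing this for every $r\ne s$ shows that $\gamma$ is the same for all generic choices of the other terms. Equivariance now gives $G$-invariance.

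The two summands of the space containing $\theta_s$ are irreducible, nonisomorphic $G$-modules. So after adjoining at most $I-1$ terms, either $\theta_s$ contains one of these summands or $\dim\theta_s\ge I$. In the latter case $\theta_s$ meets the second summand nontrivially. This leaves two possibilities.

* **$A\otimes B_s\subset\widetilde W$.** Adjoin $J-1$ more terms of size $L_s$. By symmetry each has the same property, and the column spaces of these $J$ terms span $B$.
* **$\beta_s\ne0$.** The module $B/B_s$ is irreducible, so at most $J$ further terms give $a_s\otimes B\subset\widetilde W$. Adjoin $I-1$ more terms of size $L_s$. By symmetry each has the same property, and the first factors of these $I$ terms span $A$.

In both cases $\widetilde W=A\otimes B$ after adjoining fewer than $2I+J$ terms, so $\mathcal T$ is the whole space. Each new term contributes at most $d_R$ dimensions. Hence $IJK<S+(2I+J)d_R$, a contradiction.

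**Step 2. Uniqueness.**

By symmetry assume $J\le K$. We have $d_r\ge L_rK$, so the hypothesis of Theorem 3 gives
$$L_R\le J/3,\qquad N\le IJ-3I-J,\qquad S+(2I+J)d_R\le IJ(K-1).$$
Thus Lemma 6 applies, and by Step 1 the problem of format $I\times J\times(K-1)$ is nondefective.

Write $T=(T^-,w)$, where $w\in A\otimes B$ is the last slice. The tensor $T^-$ has finitely many decompositions, and in each of them the ranks are exactly $L_r$. Any decomposition of $T$ truncates to one of these without changing its spaces $W'_r$. So $W'$ belongs to a finite list that depends only on $T^-$.

Once the terms of $T^-$ are fixed, $w$ is a generic element of $W$. Therefore $w\in W'$ forces $W\subset W'$. Since $\dim W'\le N$, we get $W'=W$. Lemma 6 completes the proof. ∎

## 7. Proof of Theorem 4

We use a Koszul flattening [LO]. Such flattenings were applied to computing rank-one decompositions in [KMW]. Our eigenvalue step resembles that of [TV].

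It suffices to treat $A=\mathbb C^h$ and $\pi=1$. Indeed, uniqueness for the projected tensor forces the $E_r$ to be independent, since otherwise one term could be absorbed into the others. Once the $E_r$ are known up to scale, the original $a_r$ are the unique solution of a linear system.

Put $\mathcal B_r^i=(\Lambda^{i-1}A\wedge a_r)\otimes B_r$. The sum $\sum_r\mathcal B^i_r$ is direct for every $1\le i\le j$. To see this, wedge a relation with all of $\Lambda^{j-i}A$ and use the hypothesis, noting that $j\le h$.

**Step 1. The flattening.** Let $q=j-2$, and define
$$\kappa:\Lambda^qA\otimes C^*\to\Lambda^{q+1}A\otimes B,\qquad \omega\otimes\gamma\mapsto\omega\wedge T(\gamma).$$
The $r$th term of $T$ contributes a map with column space $\mathcal B_r^{q+1}$. Under the identification $(\Lambda^qA)^*\cong\Lambda^kA$, its row space is $(\Lambda^{k-1}A\wedge a_r)\otimes C_r$. Both families of subspaces are independent, so
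$$\operatorname{im}\kappa=\bigoplus_r\mathcal B_r^{q+1},\qquad \operatorname{rank}\kappa=\binom{h-1}{q}N .$$

**Step 2. Recovering $W$.** We claim that
$$W=\{w\in A\otimes B:\ \Lambda^qA\wedge w\subset\operatorname{im}\kappa\}. \tag{7}$$
The inclusion of $W$ is clear, as is the case $q=0$. Let $w$ lie in the right side, and write $\omega\wedge w=\sum z_r(\omega)$ with $z_r(\omega)\in\mathcal B_r^{q+1}$ linear in $\omega$.

If $v\wedge\omega=0$, then $\sum v\wedge z_r(\omega)=0$. Directness of $\sum\mathcal B_r^{j}$ gives $v\wedge z_r(\omega)=0$ for each $r$. Also $a_r\wedge z_r(\omega)=0$. So for decomposable $\omega$ with $\omega\wedge a_r\ne0$,
$$z_r(\omega)=(\omega\wedge a_r)\otimes b_r([\omega]),\qquad b_r([\omega])\in B_r .$$

The function $b_r$ is regular on the Grassmannian of $q$-planes, away from the planes containing $a_r$. Those planes form a subset of codimension $h-q=k\ge2$. Hence $b_r$ extends to the whole Grassmannian and is constant. Therefore $\omega\wedge(w-\sum a_r\otimes b_r)=0$ for all $\omega$, which proves (7).

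**Step 3. The EVD.** Directness of $\sum\mathcal B_r^2$ gives
$$W^{(2)}:=\ker\big(A\otimes W\to\Lambda^2A\otimes B\big)=\bigoplus_r a_r\otimes W_r .$$
For $\alpha\in A^*$, let $c_\alpha:W^{(2)}\to W$ contract the first factor. For generic $\alpha,\alpha'$, the map $c_\alpha$ is bijective, and $c_{\alpha'}c_\alpha^{-1}$ acts on $W_r$ by the scalar $\alpha'(a_r)/\alpha(a_r)$. These scalars are distinct. One EVD therefore gives the $W_r$. The terms are the components of $T$ in $\bigoplus W_r\otimes C$.

**Step 4. Uniqueness.** Any second decomposition satisfies
$$\operatorname{im}\kappa\subset\sum_t(\Lambda^qA\wedge a'_t)\otimes B'_t .$$
The right side has dimension at most $\operatorname{rank}\kappa$, so equality holds. By (7), $W'_t\subset W$. Hence $a'_t\otimes W'_t\subset W^{(2)}$, and each nonzero $W'_t$ lies in a single eigenspace $W_r$. Each of the $R$ nonzero terms $x_r$ is then the sum of the $x'_t$ assigned to it. There are only $R$ terms $x'_t$, so the decompositions agree.

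**Step 5. Genericity.** Specialize $\pi a_r$ to the basis vector $e_i$ when term $r$ lies in group $i$. In a relation among the $\mathcal B_r^j$, the coefficient of $e_{i_1}\wedge\dots\wedge e_{i_j}$ involves only the $B_r$ in those $j$ groups. These subspaces are generically independent, because their dimensions sum to at most $J$. So the first sum in the theorem is direct, and the same argument applies to the second. Directness is an open condition, and generic vectors in $\mathbb C^h$ are pairwise independent. ∎
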